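\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\w}{\mathsf{w}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[A short proof for wheel-induced-minor-free graphs]
{A short proof that wheel-induced-minor-free graphs have dominated balanced separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Gollin, Krnc, and Milani\v{c} proved that a vertex-weighted graph
without the $\ell$-wheel as an induced minor has a balanced separator that is
dominated by at most $\ell$ vertices or has at most $(\ell-1)^2$ vertices.
We give a short proof of this theorem, in which one extremal choice replaces
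their structural analysis. The proof also gives a balanced separator dominated
by at most $2\ell-2$ vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Grid Minor Theorem of Robertson and Seymour~\cite{RS}, graphs without a
fixed planar minor have balanced separators of bounded size. Here a
\emph{balanced separator} of $G$ is a set $S\subseteq V(G)$ such that each
component of $G-S$ has at most $|V(G)|/2$ vertices. Graphs without a fixed
planar \emph{induced} minor may contain large cliques, so for them size is the
wrong measure. Gartland and Lokshtanov (see~\cite{Gartland}) proposed to ask
instead that $S$ be \emph{dominated} by a small set $X$, meaning that
$S\subseteq N[X]$.

\begin{conjecture}\label{conj}
For each planar graph $H$, the $H$-induced-minor-free graphs have balanced
separators dominated by a bounded number of vertices.
\end{conjecture}

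The known cases include paths and cycles~\cite{Gyarfas,CPPT}, disjoint unions
of cycles~\cite{CMPRR}, and the trees called heeled caterpillars~\cite{CMPR}.
Chudnovsky, Gollin, Krnc, and Milani\v{c}~\cite{CGKM} settled the case of the
\emph{$\ell$-wheel} $W_\ell$, which consists of an $\ell$-cycle and one more
vertex adjacent to all vertices of that cycle. Their result, in its weighted
and quantitative form~\cite[Theorem~3.4]{CGKM}, is part~(ii) of the following
theorem. Weighted separators are defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Let $\ell\geq 3$ be an integer, and let $G$ be a $W_\ell$-induced-minor-free
graph with a weighting $\w$. Then $G$ has
\begin{enumerate}
\item[(i)] a $\w$-balanced separator dominated by at most $2\ell-2$ vertices,
and
\item[(ii)] a $\w$-balanced separator that is dominated by at most $\ell$
vertices or has size at most $(\ell-1)^2$.
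\end{enumerate}
\end{theorem}

We prove both parts with one short argument. Part~(i), which comes out first,
already gives Conjecture~\ref{conj} for wheels. It lowers the number of
dominating vertices from the quadratic bound implied by~(ii) to a linear one.

The proof in~\cite{CGKM} starts with an induced cycle $C$ that, together with
one more vertex, dominates a balanced separator. Every component of $G-C$ has
fewer than $\ell$ neighbours on $C$, and the theorem follows quickly if some
component carries more than half of the weight. Most of the work goes into the
remaining case. It is handled by a theory of \emph{cobwebs}, involving wedges,
barriers, and good pairs and triples~\cite[Section~4]{CGKM}.

We arrange that this case never occurs, by reserving a part of the hub of the
wheel before looking for its rim. Take a maximal connected set $D$ that has at
most half of the weight and fewer than $\ell$ neighbours, and only then find
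$C$, inside $G-N[D]$. The component of $G-C$ containing $N[D]$ is larger than
$D$ and again has fewer than $\ell$ neighbours. So it must carry more than half
of the weight.

\para{Related work}
The contribution of this paper is the way $D$ is used to place the cycle. The
other ingredients have the following sources. Lemma~\ref{lem:cycle} is a form
of a result of Choi, Hilaire, Milani\v{c}, and
Wiederrecht~\cite[Theorem~5.2]{CHMW}; see also~\cite[Lemma~3.3]{CGKM}. It rests
on the path argument of Gy\'arf\'as~\cite{Gyarfas}, and it has a non-induced
precursor due to Birmel\'e, Bondy, and Reed~\cite{BBR}.
Observation~\ref{obs:wheel}, and the passage from the cycle to the neighbours
of a heavy component in Lemma~\ref{lem:thin}, come from the easy case
of~\cite{CGKM}. We include proofs of all of these.

Making a component of the complement of a cycle as large as possible is a
classical device, associated with Tutte's work on peripheral
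cycles~\cite{Tutte}. Liu and Yoo~\cite{LY} use it for graphs that exclude a
wheel as an ordinary minor. Finally, to pass from~(i) to~(ii) we trade the
neighbourhood of each dominating vertex for a small cut around that vertex. A
trade of this kind appears in work of Chudnovsky, Gartland, Hajebi, Lokshtanov,
and Spirkl~\cite{CGHLS}, and of Dallard, Gollin, and Munaro~\cite{DGM}.

\para{Structure of the paper}
Section~\ref{sec:prelims} fixes the terminology and records some basic facts.
Section~\ref{sec:main} contains two lemmas, followed by the proof of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

\para{Basic notions and notation}
Graphs are finite and simple, and we often identify paths, cycles, and
components with their vertex sets. For $X\subseteq V(G)$, let $N(X)$ be the set
of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$.
Neighbourhoods are always taken in $G$. A set is \emph{connected} if it is
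non-empty and induces a connected subgraph. We say that $X$ \emph{meets} $Y$ if
$X\cap Y\neq\emptyset$, and that it \emph{avoids} $Y$ otherwise. We say that $X$
\emph{touches} $Y$ if it meets $N[Y]$; this relation is symmetric. In all of
this, a vertex $v$ may stand for $\{v\}$.

\para{Induced minors}
An \emph{induced minor} of $G$ is a graph obtainable from $G$ by vertex
deletions and edge contractions. If none of them is isomorphic to $H$, then $G$
is \emph{$H$-induced-minor-free}. A \emph{ring} is a set of vertices that either
induces a cycle or has at most two elements.

\begin{observation}\label{obs:wheel}
Let $\ell\geq3$, let $C$ be a ring in a $W_\ell$-induced-minor-free graph $G$,
and let $B$ be a component of $G-C$. Then $|N(B)|\leq\ell-1$.
\end{observation}

\begin{proof}
Suppose that $|N(B)|\geq\ell$. As $N(B)\subseteq C$, the ring $C$ is an induced
cycle, and we can partition its vertices into $\ell$ subpaths that each meet
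$N(B)$. Contracting each of these paths, and $B$, turns $G[C\cup B]$ into
$W_\ell$, a contradiction.
\end{proof}

\para{Vertex-weighted graphs and balanced separators}
A \emph{weighting} of $G$ is a function $\w\colon V(G)\to\mathbb{R}_{\geq0}$,
extended to sets by summation. We call $X\subseteq V(G)$ \emph{heavy} if $X$ is
connected and $\w(X)>\w(V(G))/2$. A \emph{$\w$-balanced separator} is a set $S$
such that $G-S$ has no heavy component, or equivalently, a set that meets every
heavy set. Any two heavy sets meet, and so their union is connected.

The next lemma combines two textbook facts: graphs with no $K_4$ minor have
treewidth at most $2$ (see~\cite[Chapter~12]{Diestel}), and graphs of treewidth
at most $t$ have a $\w$-balanced separator of size at most $t+1$ for every
weighting $\w$ (see~\cite[Lemma~7.19]{Cygan}). As in~\cite{CGKM}, it serves only
for the case $\ell=3$ of Theorem~\ref{thm:main}(ii).

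\begin{lemma}\label{lem:K4}
For every weighting $\w$ of a graph with no $K_4$ minor, there is a
$\w$-balanced separator of size at most $3$.
\end{lemma}

\section{The main theorem}\label{sec:main}

Throughout this section, $\ell$, $G$, and $\w$ are as in
Theorem~\ref{thm:main}.

\subsection{Gy\'arf\'as cycles}

We begin by finding a ring outside a prescribed set. This step does not use the
excluded wheel.

\begin{lemma}\label{lem:cycle}
For every $Z\subseteq V(G)$ there is a ring $C$ that avoids $Z$ and touches
every heavy set avoiding $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the family of heavy sets that avoid $Z$. If $\mathcal H$ is
empty, take $C=\emptyset$. Otherwise, choose a longest induced path
$Q=q_1\dots q_m$ in $G-Z$ such that some $H\in\mathcal H$ touches $q_m$ and no
other vertex of $Q$. Such paths exist, since any single vertex of a member of
$\mathcal H$ is one.

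We claim that $Q$ touches every $H'\in\mathcal H$. Suppose that it does not
touch $H'$. The set $\{q_m\}\cup H\cup H'$ is connected. Within it, take a
shortest path $Q'$ from $q_m$ to a vertex touching $H'$. Then $Q'-q_m$ is
non-empty and lies in $H\cup H'$, so it does not touch $Q-q_m$. Hence $Q\cup Q'$
is a longer induced path in $G-Z$, and $H'$ touches only its last vertex. This
contradicts the choice of $Q$.

Now let $P=p_1\dots p_k$ be a minimal subpath of $Q$ that touches every member
of $\mathcal H$. If $k\leq2$, take $C=P$. Otherwise, by minimality, for each
$i\in\{1,k\}$ some $H_i\in\mathcal H$ touches $p_i$ and no other vertex of $P$.
Take a shortest path $R$ from $p_1$ to $p_k$ within the connected set
$\{p_1,p_k\}\cup H_1\cup H_k$. Its interior does not touch the interior of $P$,
so $C=P\cup R$ is an induced cycle in $G-Z$. It touches every member of
$\mathcal H$ because $P$ does.
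\end{proof}

\subsection{Pockets}

A \emph{pocket} is a connected set $D$ that is not heavy and satisfies
$|N(D)|\leq\ell-1$.

\begin{observation}\label{obs:pocket}
Every heavy set that touches a pocket $D$ meets $N(D)$.
\end{observation}

\begin{proof}
A connected set that meets $N[D]$ but avoids $N(D)$ is contained in $D$, and
therefore is not heavy.
\end{proof}

If the prescribed set in Lemma~\ref{lem:cycle} is connected and lies in no
pocket, then $\ell-1$ vertices of the ring can do the work of the whole ring.

\begin{lemma}\label{lem:thin}
Let $Z$ be a connected set that is not contained in any pocket. Then there are
a ring $C$ and a set $Y\subseteq C$ with $|Y|\leq\ell-1$ such that
\begin{enumerate}
\item[(a)] every heavy set that avoids $Y$ also avoids $C$, and
\item[(b)] $Z\cup N[Y]$ is a $\w$-balanced separator.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ from Lemma~\ref{lem:cycle}, let $B$ be the component of $G-C$
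containing $Z$, and put $Y=N(B)\subseteq C$. Observation~\ref{obs:wheel} gives
$|Y|\leq\ell-1$. As $B$ contains $Z$, it is not a pocket, and so it is heavy.

Let $H$ be a heavy set that avoids $Y$. Since $H$ is connected and meets the
heavy set $B$, we have $H\subseteq B$. This proves~(a). If $H$ avoids $Z$ as
well, then it touches a vertex of $C$. That vertex belongs to $N(B)=Y$, so $H$
meets $N[Y]$. This proves~(b).
\end{proof}

\subsection{Proof of the main theorem}

We apply Lemma~\ref{lem:thin} either to a single vertex or to the closed
neighbourhood of a maximal pocket.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has no heavy component, the empty set is a $\w$-balanced separator.
Otherwise, every heavy set lies in the unique heavy component and remains heavy
when we restrict $G$ and $\w$ to that component. So we may assume that $V(G)$
is heavy. In particular, $N(D)\neq\emptyset$ for every pocket $D$.

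If some vertex $p$ belongs to no pocket, then Lemma~\ref{lem:thin} with
$Z=\{p\}$ yields a $\w$-balanced separator $\{p\}\cup N[Y]$. It is dominated by
at most $\ell\leq2\ell-2$ vertices, which gives both~(i) and~(ii). We may
therefore assume that each vertex $v$ belongs to a pocket $D_v$.

Let $D$ be an inclusion-wise maximal pocket. The connected set $N[D]$ properly
contains $D$, so it lies in no pocket. Let $C$ and $Y$ be given by
Lemma~\ref{lem:thin} for $Z=N[D]$. By Lemma~\ref{lem:thin}(b) and
Observation~\ref{obs:pocket},
\begin{equation}\label{eq:sep}
N(D)\cup N[Y]\text{ is a $\w$-balanced separator.}\tag{$*$}
\end{equation}
It is dominated by $N(D)\cup Y$, a set of at most $2\ell-2$ vertices. This
proves~(i).

For~(ii), we find a $\w$-balanced separator of size at most $(\ell-1)^2$. If
$\ell=3$, then Lemma~\ref{lem:K4} provides one, because $W_3=K_4$ and every
complete minor is an induced minor. So let $\ell\geq4$.

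Suppose first that $C\subseteq D_u\cup D_v$ for some vertices $u$ and $v$,
possibly equal. Then $N[Y]\subseteq N[D_u]\cup N[D_v]$. By~\eqref{eq:sep} and
Observation~\ref{obs:pocket}, the set $N(D)\cup N(D_u)\cup N(D_v)$ is a
$\w$-balanced separator, and its size is at most $3(\ell-1)\leq(\ell-1)^2$.

Otherwise, $C$ is a cycle, and for each $y\in Y$ at least two vertices of $C$
lie outside $D_y$. Walking along $C$ from $y$ in each direction until we first
leave $D_y$, we reach two distinct vertices of $N(D_y)$. Hence
$|N(D_y)\setminus C|\leq\ell-3$, and the set
\[
S=N(D)\cup Y\cup\bigcup_{y\in Y}\bigl(N(D_y)\setminus C\bigr)
\]
has size at most $2(\ell-1)+(\ell-1)(\ell-3)=(\ell-1)^2$. Let $H$ be a heavy set
that avoids $N(D)\cup Y$. By~\eqref{eq:sep} it touches some $y\in Y$, so it
meets $N(D_y)$ by Observation~\ref{obs:pocket}. It avoids $C$ by
Lemma~\ref{lem:thin}(a), and therefore meets $N(D_y)\setminus C$. Thus $S$ meets
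every heavy set, which proves~(ii).
\end{proof}

\end{document}
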